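\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Weighted rewriting systems, hyperbolic groups, and $k$-geodetic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a hyperbolic group acts freely and cocompactly on a graph with boundedly many geodesics between any two vertices if and only if it is virtually free and contains no $\Z\times\Z/p$. The bound can then be taken to be four. Up to a free factor, these are exactly the groups with an inverse-closed finite convergent rewriting system that reduces an inversion-invariant weight. For every other hyperbolic group the number of geodesics must grow at least linearly with distance, but it can always be made to grow at most quadratically.
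\end{abstract}

\maketitle

\section{Introduction}

Which groups can be described so that every element has just one shortest representative? The question arose in the 1980s in the theory of rewriting systems. A group presented by a finite convergent length-reducing system is virtually free \cite{Diekert}, and its elements of infinite order have cyclic centralisers \cite{MOcomm}. Madlener and Otto \cite{MO} conjectured that such a group is \emph{plain}, that is, a free product of finitely many finite or infinite cyclic groups. Elder and Piggott \cite{EP} confirmed this for inverse-closed systems whose left-hand sides have length at most three. Their argument takes place in the Cayley graph, which is \emph{geodetic} in the sense of Ore \cite{Ore}: any two vertices are joined by a unique shortest path.

Shapiro \cite{Shapiro} studied the number of geodesics more generally. A graph is \emph{$k$-geodetic} if any two vertices are joined by at most $k$ geodesics, and a group is $k$-geodetic if one of its locally finite Cayley graphs is. Extending a theorem of Papasoglu \cite{Papasoglu} for $k=1$, Elder, Piggott and Townsend \cite{EPT} proved that a hyperbolic $k$-geodetic group obeys the same two restrictions as above. For a virtually free group, the restriction on centralisers says that there is no subgroup $\Z\times\Z/p$ with $p$ prime. They conjectured that hyperbolic $k$-geodetic groups are geodetic, and Shapiro had asked whether geodetic groups are plain. Recently Carvalho \cite{Carvalho} showed that the non-plain group $C_4\ast_{C_2}D_3$ is $2$-geodetic. This leaves a wide gap between the known examples and the known obstructions.

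\begin{question}\label{q:main}
What does a bound on the number of geodesics force on a hyperbolic group? If no bound is possible, how many geodesics are unavoidable?
\end{question}

We consider this question for free cocompact actions. A \emph{model} for a group $G$ is a connected, locally finite, undirected graph on which $G$ acts, freely on the vertices and with finitely many orbits. The Cayley graphs of $G$ are the models with one orbit of vertices. Our main result says that for models the two classical obstructions are the only ones, and that no value of $k$ beyond four is ever needed. In its statement, a weight-reducing system is \emph{symmetric} if its alphabet is inverse-closed and inverse letters have equal weight.

\begin{theorem}\label{thm:main}
For a finitely generated group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is virtually free and has no subgroup $\Z\times\Z/p$ with $p$ prime;
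\item $G$ is hyperbolic and has a $k$-geodetic model for some $k$;
\item $G$ is hyperbolic and has a $4$-geodetic model;
\item for some free group $F$ of finite rank, $G\ast F$ is presented by a finite convergent symmetric weight-reducing rewriting system.
\end{enumerate}
\end{theorem}

For the second part of Question~\ref{q:main}, let $p_\Gamma(n)$ be the largest number of geodesics joining two vertices of $\Gamma$ at distance at most $n$. For the standard Cayley graph of a closed orientable surface group of genus two, this function grows exponentially. It turns out that no hyperbolic group forces such growth on its models.

\begin{theorem}\label{thm:growth}
Let $G$ be a hyperbolic group.
\begin{enumerate}
\item For every model $\Gamma$ for $G$, either $p_\Gamma$ is bounded or there is $c>0$ with $p_\Gamma(n)\geq cn$ for all $n$.
\item Some model $\Gamma$ for $G$ has $p_\Gamma(n)=O(n^2)$. If $G$ is virtually free, then some model has $p_\Gamma(n)=O(n)$.
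\end{enumerate}
\end{theorem}

Together the two theorems determine the least possible order of growth for every virtually free group. It is bounded if there is no subgroup $\Z\times\Z/p$, and linear otherwise. They also show that the conclusions of \cite{EPT} hold as soon as the number of geodesics in a Cayley graph grows sublinearly.

The link between counting geodesics and rewriting is the following result. It turns a bounded number of geodesics into a single one without adding vertices.

\begin{theorem}\label{thm:weights}
If a hyperbolic group has a $k$-geodetic model, then it has a geodetic weighted model with the same vertices, the same action on them, and odd edge weights.
\end{theorem}

These results stop short of the original problem in one respect. Our models usually have several orbits of vertices, and our rewriting systems reduce a weight rather than length. Thus we do not classify the groups with length-reducing systems, nor in general those with $k$-geodetic Cayley graphs. Corollary~\ref{cor:prime} settles the latter problem for amalgams of finite groups over a subgroup of prime order. We also do not know whether the constant four or the exponent two can be lowered.

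\section{Definitions}

\subsection{Rewriting systems}

A finite \emph{rewriting system} $(\Sigma,\mathcal R)$ consists of a finite alphabet $\Sigma$ and a finite set of \emph{rules} $(\ell,r)\in\Sigma^*\times\Sigma^*$. Applying the rule $(\ell,r)$ to a word replaces a factor $\ell$ by $r$. A word is \emph{irreducible} if no rule applies to it. The system \emph{presents} the monoid with generators $\Sigma$ and relations $\ell=r$. It is \emph{convergent} if every sequence of rule applications stops and each element of this monoid has exactly one irreducible representative.

A \emph{weight} assigns a positive integer $w(a)$ to each letter, and extends additively to words. The system is \emph{weight-reducing} if $w(\ell)>w(r)$ for every rule. A weight-reducing system presenting a group is \emph{symmetric} if there is an involution $a\mapsto a^{-1}$ of $\Sigma$ such that $a^{-1}$ represents the inverse of $a$ and $w(a^{-1})=w(a)$.

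\subsection{Graphs and models}

Graphs are simple, undirected, connected and locally finite. We write $|\alpha|$ for the number of edges of a path $\alpha$, and $\alpha(i)$ for its vertex at time $i$. In a \emph{weighted graph} each edge has a positive integer weight, and a geodesic is a path of least total weight between its end vertices. A \emph{weighted model} is a model with $G$-invariant weights. We allow elements of $G$ to invert edges.

The \emph{subdivision} of a weighted graph is the unweighted graph obtained by replacing each edge of weight $w$ by a path with $w$ edges.

\begin{lemma}\label{lem:subdivide}
Let $\Delta$ be a weighted model for $G$ with odd weights. Then its subdivision is a model for $G$. Let $u,v$ be vertices of the subdivision lying on edges $e,f$ of $\Delta$. If each end of $e$ is joined to each end of $f$ by at most $m$ geodesics of $\Delta$, then $u$ and $v$ are joined by at most $4m$ geodesics.
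\end{lemma}

\begin{proof}
An element fixing a new vertex preserves the edge containing it. It cannot invert that edge, whose weight is odd. So it fixes an old vertex and is trivial.

If $e\neq f$, a geodesic from $u$ to $v$ runs along $e$ to one of its ends, follows a geodesic of $\Delta$ to an end of $f$, and runs along $f$. If $e=f$, it either stays in $e$, or leaves by one end and returns by the other. The second case gives at most $1+m$ geodesics.
\end{proof}

\subsection{Hyperbolic groups and profiles}

Let $\Gamma$ be a model for a hyperbolic group $G$. Then $\Gamma$ is quasi-isometric to $G$, and so is a hyperbolic graph. We use the following standard facts \cite{BH,Epstein}.
\begin{itemize}
\item[(H1)] There is an integer $m\geq1$ with the following property. If two geodesics $\alpha,\beta$ start at the same vertex and end at distance at most one, then $d(\alpha(i),\beta(i))\leq m$ for all $i$. Here a path is understood to wait at its last vertex once it has ended.
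\item[(H2)] If $g\in G$ has infinite order and $o$ is a vertex, then the geodesics from $o$ to $g^No$ stay within a distance of $\langle g\rangle o$ that is bounded independently of $N$.
\item[(H3)] For any ordered, finite, inverse-closed generating set of $G$, the shortlex least representatives of the elements of $G$ form a regular language.
\end{itemize}

The \emph{profile} of a vertex $v$ from a vertex $o$ is the function $u\mapsto d(o,u)-d(o,v)$ on the ball of radius $m$ about $v$. A path $\omega$ from $v$ to a vertex $z$ is \emph{outgoing for $o$} if $d(o,z)=d(o,v)+|\omega|$. The next lemma is Cannon's argument for the finiteness of cone types \cite{Cannon}.

\begin{lemma}\label{lem:profile}
If $v$ has the same profile from $o$ and from $o'$, then the same paths starting at $v$ are outgoing for $o$ and for $o'$.
\end{lemma}

\begin{proof}
Suppose that $\omega$ is a shortest path from $v$ that is outgoing for $o'$ but not for $o$, and let $z$ be its last vertex. Deleting the last edge of $\omega$ leaves a path that is outgoing for $o$. By (H1), a geodesic from $o$ to $z$ contains a vertex $u$ with $d(u,v)\leq m$. Then $d(o,u)+d(u,z)<d(o,v)+|\omega|$. As the profiles agree, the same inequality holds with $o'$ in place of $o$. So $\omega$ is not outgoing for $o'$, a contradiction.
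\end{proof}

\section{Parallel axes and the number of geodesics}\label{sec:axes}

Throughout this section, $\Gamma$ is a model for a hyperbolic group $G$, and $m$ is as in (H1). We identify the configuration that makes $p_\Gamma$ unbounded, and then prove Theorem~\ref{thm:weights}.

\begin{definition}
Two bi-infinite geodesics $L,L'\colon\Z\to\Gamma$ are \emph{parallel axes} if their vertex sets differ and there are $g\in G$ and $\ell\geq 1$ such that $gL(t)=L(t+\ell)$ and $gL'(t)=L'(t+\ell)$ for all $t$.
\end{definition}

\begin{lemma}\label{lem:linear}
If $\Gamma$ has parallel axes, then there is $c>0$ with $p_\Gamma(n)\geq cn$ for all $n$.
\end{lemma}

\begin{proof}
For $j\geq0$, the integers $d(L(0),L'(j))-j$ are non-increasing and bounded below. So they are constant from some $j_0$ onwards. Let $\kappa$ be a geodesic from $L(0)$ to $L'(j_0)$, and put $b=|\kappa|$. Then
\[d(L(0),L'(N\ell+j_0))=N\ell+b\qquad\text{for all }N\geq0.\]
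For $0\leq i\leq N$, let $\alpha_i$ follow $L$ from $L(0)$ to $L(i\ell)$, then follow $g^i\kappa$, and then follow $L'$ to $L'(N\ell+j_0)$. Each $\alpha_i$ has length $N\ell+b$, so it is a geodesic.

Suppose that $\alpha_i=\alpha_{i'}$ with $i'\geq i+b+1$. Then $L(t)$ lies on $L'$ for $i\ell+b\leq t\leq i'\ell$, a range that covers a full period. Applying powers of $g$ shows that $L$ is contained in $L'$. The two lines then have the same vertices, a contradiction. Hence $p_\Gamma(N\ell+b)\geq N/(b+1)$.
\end{proof}

For $k$-geodetic graphs, the conclusion of the next lemma is due to Elder, Piggott and Townsend \cite[Corollary 3.4]{EPT}.

\begin{lemma}\label{lem:ladder}
Suppose that $\Gamma$ has no parallel axes. Then there is $h$ with the following property. If $\alpha,\beta$ are geodesics of equal length with $\alpha(i)\neq\beta(j)$ whenever $i\neq j$, then $0<d(\alpha(i),\beta(i))\leq m$ for at most $h$ values of $i$.
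\end{lemma}

\begin{proof}
To each such $i$ attach the vertices $\alpha(i)$ and $\beta(i)$, together with their profiles from $\alpha(0)$ and $\beta(0)$ respectively. These data fall into finitely many $G$-orbits. If there are enough such times, we can therefore find two of them, $i$ and $j>i+m$, and an element $g$ carrying the data at $i$ to the data at $j$.

Let $\omega$ be the part of $\alpha$ between times $i$ and $j$, and read ``outgoing'' as ``outgoing for $\alpha(0)$''. If a path $\tau$ from $\alpha(i)$ is outgoing, then so is $g\tau$ by Lemma~\ref{lem:profile}. Hence so is the concatenation $\omega\cdot g\tau$. By induction, $\omega\cdot g\omega\cdots g^N\omega$ is a geodesic for all $N$. Thus the translates of $\omega$ by $\langle g\rangle$ form a bi-infinite geodesic $L$ with $L(t)=\alpha(t)$ for $i\leq t\leq j$. In the same way $\beta$ gives a bi-infinite geodesic $L'$. The element $g$ translates both by $j-i$.

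These are not parallel axes, so they have the same vertices. Since $g$ moves both forwards, $L'(t)=L(t+\delta)$ for a constant $\delta$. Taking $t=i$ gives $0<|\delta|\leq m$. As $j-i>m$, there is $t$ with both $t$ and $t+\delta$ in $[i,j]$. Then $\beta(t)=\alpha(t+\delta)$, contrary to hypothesis.
\end{proof}

\begin{lemma}\label{lem:consequences}
Suppose that $\Gamma$ has no parallel axes. Then there are constants $R,B,k$ such that the following hold.
\begin{enumerate}
\item If $\alpha$ is a geodesic from $o$ to $u$, and $v$ is adjacent to $u$, then some geodesic from $o$ to $v$ agrees with $\alpha$ up to time $|\alpha|-R$.
\item Every non-geodesic path has a non-geodesic subpath of length at most $R+1$.
\item If $d(x,y)>B$, then some vertex other than $x$ and $y$ lies on every geodesic from $x$ to $y$.
\item The graph $\Gamma$ is $k$-geodetic.
\end{enumerate}
\end{lemma}

\begin{proof}
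Let $h$ be as in Lemma~\ref{lem:ladder}, and put $R=h+1$. For (1) we may assume that $|\alpha|>R$. Let $\beta$ be a geodesic from $o$ to $v$, and restrict both paths to the $h+1$ times $|\alpha|-R,\dots,|\alpha|-1$. By (H1) and Lemma~\ref{lem:ladder}, the restrictions cannot be disjoint. Both paths are geodesics from $o$, so they reach a common vertex at the same time. Follow $\alpha$ to that vertex and $\beta$ afterwards.

For (2), apply (1) to the longest geodesic initial segment of the path and the vertex after it.

For (3) and (4), fix a geodesic $\alpha$ from $x$ to $y$. By (H1) and Lemma~\ref{lem:ladder}, any other geodesic from $x$ to $y$ differs from $\alpha$ at no more than $h$ times. Call an interval $[s,t]$ with $t-s\geq2$ a \emph{detour} if some geodesic from $\alpha(s)$ to $\alpha(t)$ meets $\alpha$ only at its ends. A detour has length at most $h+1$. Disjoint detours can be taken simultaneously, so a maximal disjoint family has at most $h$ members. Every detour meets one of them, so the union of all detours contains at most $h(3h+4)$ times.

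At every other time, all geodesics from $x$ to $y$ agree with $\alpha$. This gives (3) with $B=h(3h+4)+1$. At each exceptional time they are within $m$ of the corresponding vertex of $\alpha$, which gives (4).
\end{proof}

\begin{lemma}\label{lem:algebra}
If $\Gamma$ has no parallel axes, then $G$ is virtually free and has no subgroup $\Z\times\Z/p$.
\end{lemma}

\begin{proof}
Let $\gamma_0$ be a geodesic from $x$ to $y$, and let $z=\gamma_0(t)$ be a vertex on it. Let $y=y_0,\dots,y_N=x$ be any path. Using Lemma~\ref{lem:consequences}(1), choose in turn geodesics $\gamma_i$ from $x$ to $y_i$ such that $\gamma_{i+1}$ agrees with $\gamma_i$ up to time $|\gamma_i|-R$. Let $i$ be least with $|\gamma_i|\leq t+R$. Then $\gamma_i(t)=z$, and so $d(z,y_i)\leq R$.

Thus every path from $x$ to $y$ passes within $R$ of every vertex of $\gamma_0$. By Manning's bottleneck criterion \cite[Theorem 4.6]{Manning}, a graph with this property is quasi-isometric to a tree. A finitely generated group quasi-isometric to a tree is virtually free (see \cite{Antolin}).

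Now suppose that an element $g$ of infinite order commutes with an element $a$ of finite order. Let $\alpha$ be a geodesic from a vertex $o$ to $g^No$. By (H2), its vertices lie in a bounded number of $\langle g\rangle$-orbits. For large $N$ there are therefore times $i<j$ and a power $g'$ of $g$ carrying $\alpha(i)$ and its profile from $o$ to $\alpha(j)$ and its profile from $o$. As in the proof of Lemma~\ref{lem:ladder}, $g'$ translates a bi-infinite geodesic $L$.

It translates $aL$ by the same amount, so $aL$ and $L$ have the same vertices. Hence $a$ acts on $L$, commuting with a non-trivial translation, and so acts as a translation. Having finite order, it fixes the vertices of $L$. Therefore $a=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Let $\Gamma$ be a $k$-geodetic model. By Lemma~\ref{lem:linear} it has no parallel axes. Let $R$ and $B$ be as in Lemma~\ref{lem:consequences}, and put $M=R+1+2B$. Throughout the proof, $d$ is the metric of $\Gamma$.

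Define $\Delta$ on the vertices of $\Gamma$ as follows. Join distinct vertices $u,v$ if no third vertex lies on every $\Gamma$-geodesic from $u$ to $v$, and give this edge the weight
\[2M\,d(u,v)+1.\]
Every edge of $\Gamma$ is an edge of $\Delta$, and every edge $uv$ of $\Delta$ has $d(u,v)\leq B$. So $\Delta$ is a weighted model with odd weights. Let $x=x_0,\dots,x_q=y$ be a geodesic of $\Delta$. Join its consecutive vertices by $\Gamma$-geodesics to obtain a path $\alpha$ in $\Gamma$.

\smallskip\noindent
\textit{Claim 1:} $\alpha$ is a geodesic of $\Gamma$.\\
If not, it has a non-geodesic subpath of length at most $R+1$. This lies in a part of $\alpha$ running from some $x_i$ to some $x_j$, of length $\ell\leq M$. The path $x_i,\dots,x_j$ has weight greater than $2M\ell$. A $\Gamma$-geodesic from $x_i$ to $x_j$, viewed in $\Delta$, has weight at most $(2M+1)(\ell-1)<2M\ell$. This is a contradiction.

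\smallskip
Let $x=z_0,\dots,z_s=y$ be the vertices that lie on every $\Gamma$-geodesic from $x$ to $y$, listed in order.

\smallskip\noindent
\textit{Claim 2:} each $z_j$ is one of the $x_i$.\\
If not, then $z_j$ lies on $\alpha$ strictly between some $x_i$ and $x_{i+1}$. Any $\Gamma$-geodesic from $x_i$ to $x_{i+1}$ can be substituted into $\alpha$, so it passes through $z_j$. This contradicts the adjacency of $x_i$ and $x_{i+1}$ in $\Delta$.

\smallskip
A vertex on every $\Gamma$-geodesic from $z_j$ to $z_{j+1}$ lies on every $\Gamma$-geodesic from $x$ to $y$. So $z_0,\dots,z_s$ is a path in $\Delta$, and its weight is $2M\,d(x,y)+s$. By Claim~1 our geodesic has weight $2M\,d(x,y)+q$, whence $q\leq s$. By Claim~2 it is the path $z_0,\dots,z_s$.
\end{proof}

\section{Models with few geodesics}\label{sec:models}

We begin with the construction behind Theorem~\ref{thm:main}. A virtually free group acts on a tree, where geodesics are unique but the action need not be free. We make the action free by replacing vertices with long oriented segments, as in de Bruijn graphs and the path graphs of \cite{BroersmaHoede}. The two orientations must not give rise to parallel axes, so we arrange for a single geodesic to pass through both.

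\begin{proposition}\label{prop:windows}
A finitely generated virtually free group $G$ with no subgroup $\Z\times\Z/p$ has a $k$-geodetic model for some $k$.
\end{proposition}

\begin{proof}
A finite group has a complete Cayley graph, so assume that $G$ is infinite. By \cite{KPS}, $G$ acts on a locally finite tree $T$ with finite vertex stabilisers and finite quotient. Passing to the minimal invariant subtree, we may assume that $T$ has no leaves. A \emph{segment} is a non-backtracking path in $T$.

There are finitely many orbits of pairs $(e,a)$, where $e$ is an oriented edge and $a\neq1$ fixes $e$. Let $n=2r\geq2$ exceed their number.

\smallskip\noindent
\textit{Claim 1:} no $a\neq1$ fixes a segment with $n$ edges pointwise.\\
Otherwise there are distinct edges $e,e'$ of the segment, oriented along it with $e$ first, and $g\in G$ with $ge=e'$ and $gag^{-1}=a$. Then $g$ maps the half-tree ahead of $e$ properly into itself, so it has infinite order. Together with a power of $a$ of prime order, it generates a subgroup $\Z\times\Z/p$.

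\smallskip
A \emph{window} is an oriented segment $(v_0,\dots,v_n)$. Let $\Gamma$ be the graph whose vertices are the windows, with two kinds of edge:
\begin{itemize}
\item a \emph{flip} joins $(v_0,\dots,v_n)$ to $(v_n,\dots,v_0)$;
\item a \emph{slide} joins $(v_0,\dots,v_n)$ to $(v_{n+1},\dots,v_1)$ whenever $v_0,\dots,v_{n+1}$ is a segment.
\end{itemize}
Both relations are symmetric. The graph is locally finite and has finitely many orbits of vertices. By Claim~1 the action on vertices is free.

The windows contained in a segment $P=v_0,v_1,\dots$ form a path $\lambda(P)$, namely
\[(v_n,\dots,v_0),\ (v_0,\dots,v_n),\ (v_{n+1},\dots,v_1),\ (v_1,\dots,v_{n+1}),\ \dots.\]
Its edges are alternately flips and slides. Conversely, an alternating path is a subpath of $\lambda(P)$, where $P$ is the smallest segment containing its first and last windows. In particular, an alternating path is determined by its end vertices.

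Every window lies in a bi-infinite line of $T$. Given two lines, choose an end of each so that the two ends differ. The line joining these ends shares a ray, and hence a window, with each given line. So $\Gamma$ is connected, and is a model for $G$.

Give each edge of $T$ length two, and write $d_T$ for the resulting metric. For a window $\sigma=(v_0,\dots,v_n)$, let $\rho(\sigma)$ be the point of the edge $v_rv_{r+1}$ at distance $1/2$ from $v_r$. Each edge of $\Gamma$ moves $\rho$ by exactly one, and $\rho$ is isometric along alternating paths. Two consecutive edges of the same kind return $\rho$ to its starting point. It follows that an alternating path is the unique geodesic between its ends.

\smallskip\noindent
\textit{Claim 2:} there is an integer $c$ with $d(x,y)\leq d_T(\rho(x),\rho(y))+c$ for all windows $x,y$.\\
Pairs of windows at bounded distance in $T$ fall into finitely many orbits, so they are at bounded distance in $\Gamma$. Let $P$ be the longest segment contained in the arc $[\rho(x),\rho(y)]$, if there is one. If the arc contains no window, we are done. Otherwise $x$ and $y$ are at bounded distance from the two ends of $\lambda(P)$, whose length is at most $d_T(\rho(x),\rho(y))$.

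\smallskip
Put $\ell=2(n+c+1)$ and $K=(c+1)\ell$. Let $\alpha$ be a geodesic from $x$ to $y$ of length at least $2K$, and let $\gamma$ be the arc $[\rho(x),\rho(y)]$.

\smallskip\noindent
\textit{Claim 3:} within its first $K$ steps, $\alpha$ visits a window contained in $\gamma$.\\
Cut the first $K$ edges into $c+1$ pieces of length $\ell$. A piece that is not alternating moves $\rho$ by at most $\ell-2$. By Claim~2, some piece is alternating. Its image is an arc $J$ of length $\ell$.

Every vertex $u$ of $\alpha$ satisfies
\[d_T(\rho(x),\rho(u))+d_T(\rho(u),\rho(y))\leq d_T(\rho(x),\rho(y))+c,\]
so $\rho(u)$ is within $c/2$ of $\gamma$. This applies to both ends of $J$. Since $T$ is a tree, every point of $J$ farther than $c/2$ from both ends lies in $\gamma$. Let $z$ be the middle vertex of the piece. As a segment, $z$ lies along $J$, within $n+1/2$ of the midpoint $\rho(z)$. Hence $z$ is contained in $\gamma$.

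\smallskip
By symmetry, $\alpha$ visits a window $z'$ contained in $\gamma$ within its last $K$ steps. The windows $z$ and $z'$ are joined by an alternating path, so the geodesic between them is unique. Thus $\alpha$ is determined by its first $K$ and last $K$ edges. Since $\Gamma$ has bounded degree, it is $k$-geodetic for some $k$.
\end{proof}

For a general hyperbolic group, an automaton takes the place of the tree.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Part (1) follows from Lemmas~\ref{lem:linear} and~\ref{lem:consequences}(4).

For (2), let $S$ be an ordered, finite, inverse-closed generating set with $1\notin S$, and let $d_S$ be the word metric. The shortlex language is closed under taking factors. By (H3) it is accepted by a finite partial deterministic automaton in which every state is reachable and accepting. By recording the last letter read, we may assume that all transitions into a given state have the same label. The label of any path in the automaton is a shortlex word.

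Let $\Delta$ have as vertices the triples $(g,q,a)$, where $g\in G$, $q$ is a state, and $a$ is either the label of a transition out of $q$ or an extra symbol $\#$. We say that this vertex lies \emph{over} $g$. There are two kinds of edge:
\begin{itemize}
\item a \emph{step}, of weight $3$, joins $(g,q,a)$ with $a\neq\#$ to each vertex $(ga,q\cdot a,b)$;
\item a \emph{switch}, of weight $1$, joins any two distinct vertices over the same element.
\end{itemize}
The edges are undirected, but we call the direction in which a step is written above \emph{forward}. The group acts on the first coordinate.

Let $x$ and $y$ lie over $g$ and $g'$, and put $D=d_S(g,g')$. From $x$ we can switch to the initial state, read the shortlex word for $g^{-1}g'$, and switch to $y$. This costs at most $3D+2$. So $\Delta$ is a weighted model, and every geodesic from $x$ to $y$ has exactly $D$ steps and at most two switches. In particular it projects to a geodesic of the Cayley graph.

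At a given vertex, all forward steps lead to vertices over a single group element, and so do all backward steps. Hence a switch-free part of a geodesic runs entirely forwards or entirely backwards, since otherwise its projection would backtrack. A forward path spells a shortlex word, and so is determined by its end vertices. Thus, once the switches of a geodesic are specified, each of its at most three switch-free parts can be chosen in at most two ways.

Each switch lies over a vertex of a geodesic from $g$ to $g'$. By (H1) there are $O(D+1)$ such vertices. So $x$ and $y$ are joined by $O((D+1)^2)$ geodesics. By Lemma~\ref{lem:subdivide}, the subdivision $\Gamma$ of $\Delta$ is a model with $p_\Gamma(n)=O(n^2)$.

Finally, suppose that $G$ is virtually free. Let $T$ be a locally finite tree on which $G$ acts with finite stabilisers and finite quotient, and let $Q$ be a finite quotient of $G$ with free kernel. Let $\Gamma$ be the Cartesian product of $T$ with the complete graph on $Q$. The diagonal action makes $\Gamma$ a model for $G$. A geodesic follows a segment of $T$ and changes its second coordinate at most once. Hence $p_\Gamma(n)\leq n$ for $n\geq1$.
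\end{proof}

\section{Rewriting systems and Cayley graphs}\label{sec:rewriting}

Adding a free factor turns a model into a Cayley graph. Subdivision and free factors are also used in \cite{AEPT} to produce geodetic Cayley graphs from given ones.

\begin{lemma}\label{lem:rewriting}
Let $G$ be a hyperbolic group with a $k$-geodetic model that has $N$ orbits of vertices, and let $F$ be free of rank $N-1$. Then $G\ast F$ is presented by a finite convergent symmetric weight-reducing rewriting system.
\end{lemma}

\begin{proof}
Let $\Delta$ be the geodetic weighted model given by Theorem~\ref{thm:weights}. Its subdivision is a $4$-geodetic model by Lemma~\ref{lem:subdivide}. By Lemmas~\ref{lem:linear} and~\ref{lem:consequences}(2), there is therefore $R'$ such that every non-geodesic path in $\Delta$ has a non-geodesic subpath with at most $R'$ edges.

Choose orbit representatives $o_1,\dots,o_N$. Let $t_2,\dots,t_N$ be a basis of $F$, put $t_1=1$, and let $H=G\ast F$. Identify the vertex $go_i$ of $\Delta$ with $gt_i\in H$. Label the oriented edge from $u$ to $v$ by $u^{-1}v$, which has the form $t_i^{-1}gt_j$. By the normal form theorem for free products, labels are non-trivial, and two oriented edges have the same label exactly when they lie in the same $G$-orbit. Let $\Sigma$ be the finite set of labels, each carrying the weight of its edge. It is inverse-closed, and inverse letters have equal weight.

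For each non-geodesic path of $\Delta$ with at most $R'$ edges, take the rule that replaces its label by the label of the geodesic with the same ends. These finitely many rules hold in $H$ and reduce weight. It remains to show that each element of $H$ has exactly one irreducible representative.

The graph on $H$ with edges $\{u,ua\}$, for $a\in\Sigma$, is an edge-disjoint union of translates of $\Delta$, one for each coset in $H/G$. A vertex $u$ lies in the translates indexed by the cosets $ut_i^{-1}G$. So the incidence graph of vertices and translates is a tree. Indeed, it is the Bass--Serre tree \cite{Serre} of the graph of groups for $H$ with two vertex groups, $G$ and $1$, joined by $N$ edges.

Cut a path into maximal pieces that each lie in one translate. Its label is irreducible if and only if every piece is a geodesic of its translate. In that case each piece has distinct ends, and consecutive pieces lie in different translates. So the path traces a non-backtracking path in the incidence tree. There is exactly one such tree path between two given elements of $H$. Since $\Delta$ is geodetic, there is exactly one way to fill in its pieces.
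\end{proof}

Taking $N=1$ gives a statement with no free factor.

\begin{corollary}
Every hyperbolic $k$-geodetic group is presented by a finite convergent symmetric weight-reducing rewriting system.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Finitely generated virtually free groups are hyperbolic, so Proposition~\ref{prop:windows} gives $(1)\Rightarrow(2)$. Theorem~\ref{thm:weights} and Lemma~\ref{lem:subdivide} give $(2)\Rightarrow(3)$. Lemmas~\ref{lem:linear} and~\ref{lem:algebra} give $(3)\Rightarrow(1)$. Lemma~\ref{lem:rewriting} gives $(2)\Rightarrow(4)$.

Suppose that (4) holds with weight $w$, and put $H=G\ast F$. A word representing the identity reduces to the empty word in a number of steps bounded by its weight. So $H$ has a linear Dehn function, and is hyperbolic \cite{BH}.

Let $M$ exceed the length of every right-hand side. The rules also reduce the weight $a\mapsto 2Mw(a)+1$, so we may assume that all weights are odd. A representative of least weight is irreducible, and hence unique. It follows that the irreducible letters represent distinct non-trivial elements, generate $H$, and are closed under inversion. The weighted Cayley graph that they define is geodetic.

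By Lemma~\ref{lem:subdivide}, $H$ satisfies (3), and so it satisfies (1). Condition (1) passes to the finitely generated subgroup $G$.
\end{proof}

We finish with a family of groups for which one orbit of vertices is enough. The construction generalises Carvalho's example \cite{Carvalho}.

\begin{proposition}\label{prop:amalgam}
Let $G=A\ast_CB$ with $A$ and $B$ finite. If $C\cap bCb^{-1}=1$ for all $b\in B\setminus C$, then $G$ is $k$-geodetic for some $k$.
\end{proposition}

\begin{proof}
The group $B$ acts freely on ordered pairs $(X,Y)$ of distinct cosets in $B/C$. So we can choose elements $\pi(X,Y)\in X$ equivariantly. Let $\Gamma$ be the graph on $G$ in which each coset of $A$ is a clique, and whose remaining edges are the translates of the edges $\{\pi(X,Y),\pi(Y,X)\}$. This is a Cayley graph of $G$. Two distinct cosets of $C$ in a common coset of $B$ are joined by exactly one edge.

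The cosets of $C$ are the edges of the Bass--Serre tree. Given $x,y\in G$, let $xC=C_0,\dots,C_N=yC$ be the edges of the segment between them. Every path from a vertex of $C_i$ to a vertex of $C_j$ meets all the cosets in between.

Suppose that $1\leq i\leq N-2$, and that $C_i$ and $C_{i+1}$ lie in a common coset of $B$. Then any vertex of $C_{i-1}$ is joined to any vertex of $C_{i+2}$ by a unique geodesic. It has length three and uses the edge between $C_i$ and $C_{i+1}$. So every geodesic from $x$ to $y$ uses all such edges, and successive ones are joined by a single clique edge. The geodesic is therefore determined outside bounded neighbourhoods of $x$ and $y$.
\end{proof}

\begin{corollary}\label{cor:prime}
Let $G=A\ast_CB$ with $A$ and $B$ finite and $C$ of prime order. Then $G$ is $k$-geodetic for some $k$ if and only if $C$ is its own normaliser in $A$ or in $B$.
\end{corollary}

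\begin{proof}
Distinct conjugates of $C$ intersect trivially, so Proposition~\ref{prop:amalgam} gives one direction. Conversely, suppose that $a\in A\setminus C$ and $b\in B\setminus C$ both normalise $C$. Then $ab$ has infinite order, and a non-trivial power of it centralises $C$. By Theorem~\ref{thm:main}, $G$ is not $k$-geodetic for any $k$.
\end{proof}

\end{document}
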